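\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Main}{\textnormal{\textsc{Main}}\xspace}
\newcommand{\Trim}{\textnormal{\textsc{Trim}}\xspace}
\newcommand{\Shrink}{\textnormal{\textsc{Shrink}}\xspace}
\newcommand{\SubCore}{\textnormal{\textsc{SubCore}}\xspace}
\newcommand{\Ot}{\widetilde O}

\title{Sweeping Up the Crumbs:\\Complete Envy-Free Cake Cutting Is as Easy as Trimming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The envy-free protocols that descend from Aziz and Mackenzie's have two layers. The inner layer trims pieces until the agents can take some of them without envy, and it leaves the rest of the cake over. The outer layer calls the inner one until nothing is left. The outer layer put a tower of exponents into the first query bound. Ye and Bai brought it down to polynomially many calls, and Aziz to $O(n)$ calls.

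We show that, with randomization, the outer layer costs only a polylogarithmic factor. For $n$ agents with strictly positive valuations, we give a zero-error protocol that finds a complete, exactly envy-free allocation for the price of polylogarithmically many trims on $\Ot(n)$ agents and $\Ot(n^2)$ further Robertson--Webb queries. The latter term matches the known lower bound up to logarithms. The trims may even be wasteful, in that they may be given far more pieces than there are agents. Thus the remaining gap in randomized query complexity can be attacked through partial allocations alone. With the best trimming routine in the literature, the protocol uses $\Ot(n^5)$ expected queries, which matches but does not improve the best bound reported so far.
\end{abstract}

\section{Introduction}

Why is it hard to divide a cake without envy? We are given $n$ agents who value the parts of an interval differently, and we want to allocate the whole interval so that nobody prefers another agent's piece to her own. In the \emph{Robertson--Webb model} \cite{RW}, a protocol learns the valuations by asking an agent to evaluate an interval or to cut off a prescribed value, and its cost is the number of such queries.

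There are two apparent difficulties. The first is \emph{exactness}. Agents may agree so closely that only exact ties can satisfy them all, and this is already a problem when we may throw cake away. The second is \emph{completeness}. The steps that create exact ties leave crumbs, and dividing the crumbs leaves smaller crumbs. In this paper we show that the second difficulty adds almost nothing to the first.

\subsection{Previous Work}

Brams and Taylor \cite{BT} gave the first finite protocol for every $n$, and Aziz and Mackenzie \cite{AM} gave the first bounded one. The latter obtains exactness from a trimming subroutine, \SubCore, and completeness from a tower-sized number of calls to it. Ye and Bai \cite{YB} showed that polynomially many calls suffice, which gives $n^{O(1)}2^n$ queries. Psomas \cite{Ps} gave an elementary protocol organized around trimming, repair and domination. Aziz \cite{Az} then found a trimming routine that uses $O(n^5\log n)$ queries and reduced the number of calls to $O(n)$, for a deterministic bound of $O(n^6\log n)$.

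Randomized protocols have so far followed a different route, in which envy is paid off with cake. Mackenzie and Suzuki \cite{MS} obtained $\Ot(n^{30})$ expected queries, and Farhadi and Hajiaghayi \cite{FH} obtained $O(n^{12}\log n)$. A later research note of Mackenzie and Suzuki, cited in \cite{Az}, reports $\Ot(n^5)$. Procaccia \cite{Pr} proved an $\Omega(n^2)$ lower bound. It extends to randomized protocols, even when all densities lie in $[1/2,3/2]$ \cite{FH}.

In each of the polynomial protocols above, a round of work may release only one agent, so the local subroutine may be repeated at least linearly many times.

\subsection{Our Results and Techniques}

We work with a weak form of trimming. In \Trim \emph{with waste $w$}, there are $q$ agents and $2wq$ pieces. Each agent must receive part of a different piece, without envy, and half of the pieces must remain unassigned and unenvied. Nothing else has to be allocated. The formal definition is in Section~\ref{sec:prelim}. As in the main theorem of \cite{MS}, we assume that agents are \emph{hungry}: every interval of positive length has positive value.

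\begin{theorem}[Main Theorem]\label{thm:main}
Let $1\le w\le n$ be an integer. Suppose that \Trim with waste $w$ on $q$ agents can be solved at cost $T(q)$, where $T(q)/q^2$ is nondecreasing. Then there is a randomized Robertson--Webb protocol that, for any $n$ hungry agents with additive nonatomic valuations, terminates almost surely and returns a complete envy-free allocation. Its expected number of queries is
\[
 O\bigl(w\,T(Q)\log^3n+w^2n^2\log^5n\bigr),\qquad\text{where }Q=O(n\log^2n).
\]
\end{theorem}

The trimming routine of \cite{Az} solves \Trim with waste $1$ (Lemma~\ref{lem:subcore}). This gives the first part of the next statement.

\begin{corollary}\label{cor:main}
For hungry agents, a complete envy-free allocation can be found with $\Ot(n^5)$ expected queries. More generally, if \Trim with waste $q^{o(1)}$ can be solved at cost $q^{c+o(1)}$ for some $c\ge2$, then a complete envy-free allocation can be found with $n^{c+o(1)}$ expected queries.
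\end{corollary}

We do not give a faster trimming routine, so we neither lower the best reported exponent nor settle the query complexity. What we improve is the overhead of completeness, from linear to polylogarithmic; see Table~\ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Result & Protocol & Cost, in trims on $\Ot(n)$ agents\\
\midrule
Aziz--Mackenzie \cite{AM} & deterministic & a tower of exponents\\
Ye--Bai \cite{YB} & deterministic & $n^{O(1)}$\\
Aziz \cite{Az} & deterministic & $O(n)$\\
This paper & zero-error randomized & $\log^{O(1)}n$\\
\bottomrule
\end{tabular}
\caption{The price of a complete allocation, measured in partial ones.}\label{tab}
\end{table}

We keep the recursive framework of \cite{BT,AM,YB}. Some agents acquire an advantage over the others that exceeds the value of the unallocated cake. They leave, and the others divide that cake among themselves. To make this recursion cheap, we must overcome two challenges.

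\paragraph{Challenge \#1.} A recursive step may release a single agent. We avoid this by splitting the agents into two groups that have an advantage over \emph{each other}. Then we can release the larger group, however uneven the split is, and the recursion has logarithmic depth. The advantage has to be comparable to the errors that our later cuts will make. Following an idea of Mackenzie and Suzuki \cite{MS}, we relate the two by sampling. We measure the amount $\delta$ by which the agents disagree on random pieces. Larger disagreements are rare enough to avoid, while disagreements of size $\delta$ are common enough to supply a whole call to \Trim.

\paragraph{Challenge \#2.} The number $\delta$ can be arbitrarily small, and we must shrink the unallocated cake below it. A wasteful trim leaves most of its input over, so repetition would take an unbounded number of calls. Instead, we let one agent go without her piece in one trim and give her nearly all the leftovers at the end. This works only if she is the agent who wants the leftovers most. But the leftovers depend on who went without, so the requirement is circular.

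We break the circle with a family of $m-1$ pieces for the $m$ active agents that can be handed out without envy \emph{whichever} agent is left out. Divisions with this property are known to exist by topological arguments; see Meunier and Su \cite{MeS}. The chains of ties in a certified trim \cite{Az} have a similar form. Our main technical step builds such a family from wasteful trims, which promise no ties at all.

\section{Preliminaries}\label{sec:prelim}

The cake is $[0,1]$, and a \emph{piece} is a finite union of intervals. We ignore endpoints. Each agent $j$ has an additive, nonatomic valuation $V_j$ that is positive on every interval of positive length. An evaluation query returns $V_j([x,y])$, and a cut query returns the point $y$ at which $V_j([x,y])$ reaches a given value. Computation and uniformly random real numbers are free.

An allocation $X$ gives disjoint pieces $X_j$ to the agents, and its \emph{residue} is the cake it leaves over. The \emph{advantage} of $i$ over $j$ is $V_i(X_i)-V_i(X_j)$. The allocation is \emph{envy-free} if all advantages are nonnegative, and \emph{complete} if its residue is empty. Agent $i$ \emph{dominates} $j$ if her advantage over $j$ is at least her value for the residue.

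Advantages add when we combine allocations of disjoint cake. In particular, adding an envy-free allocation never reduces an advantage. If $X$ is envy-free and everyone outside a group $E$ dominates everyone in $E$, then $X$ together with any complete envy-free allocation of its residue among $E$ is complete and envy-free \cite[Corollary~4.2]{YB}.

We \emph{record} a point by asking every active agent for her value of the cake up to it. Unless we say otherwise, we record every cut. A piece with recorded endpoints has known values. Once we order its intervals, we can treat it as a single interval, and a query to it takes $O(1)$ ordinary queries. We sometimes join the two ends of an ordered piece, view it as a circle, and speak of its \emph{arcs}.

\paragraph{The trimming problem.} The input to \Trim with waste $w$ is a list of $q$ agents, which may contain several copies of one agent, and $2wq$ disjoint recorded pieces. Each piece has a designated recorded subset, its \emph{core}, which is empty unless we specify one. The output assigns to each listed agent a part of a different piece, such that:
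\begin{enumerate}
\item[(T1)] no listed agent prefers another assigned part to her own;
\item[(T2)] each assigned part contains the core of its piece or is contained in it;
\item[(T3)] at least $wq$ pieces are \emph{spare}: no part of them is assigned, and no listed agent prefers one of them to her own part.
\end{enumerate}
A routine has \emph{cost} $T(q)$ if its output is always correct, it uses at most $T(q)$ queries in expectation, and its output has at most $T(q)/q$ new endpoints.

We use three immediate consequences. Copies of one agent receive parts that she values equally. An agent's value for her part lies between her smallest and largest values for an input piece. Finally, if she values her part at least as much as the core of its piece, then by (T2) and hungriness the part contains that core.

\section{The Protocol at a High Level}

A call $\Main(N,U)$ returns a complete envy-free allocation of a recorded piece $U$ among a set $N$ of $m$ agents. It either finishes directly or makes one recursive call on at most $m/2$ agents. Besides \Trim, it uses a subroutine \Shrink, built from \Trim, which allocates all but an $\varepsilon$ fraction of a piece without envy. The cost of \Shrink is logarithmic in $1/\varepsilon$.

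\subsection{One Recursive Call}

\paragraph{Stage 1.} We fix a reference agent $r$ and sample small pieces of equal value to her, which we call \emph{cells}. We determine how much each other agent's value fluctuates between cells and inside a cell, ignoring events of probability about $1/m$. The largest fluctuation is the \emph{noise} $\delta$. With high probability, a fresh random arc then has a value that we can predict, for all agents at once, to within $3\delta$.

\paragraph{Stage 2.} Suppose that agent $i$ is responsible for the noise. By sampling further, we collect two pools of pieces that look alike to $r$, while $i$ likes the second pool better. We run \Trim on each. Every agent now has a piece from each run, and we let her keep the one she prefers, after adding a small bonus to the first. The bonus is chosen so that nobody is nearly indifferent. This splits $N$ into two nonempty groups with mutual advantages of size $\delta\cdot n^{-O(\log n)}$.

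If $\delta$ is not tiny, \Shrink now makes the residue smaller than these advantages. Otherwise we need one more stage.

\paragraph{Stage 3.} We build a spanning tree on the agents in which each edge carries a piece that both endpoints consider best. If we root this tree at any agent $a$, every other agent can take the piece on the edge to her parent. The same $m-1$ pieces are consumed for every choice of $a$, apart from a little cake worth $n^{O(1)}\delta$.

We then allocate the rest of the cake until it is worth about one more such piece. A last trim, on arcs whose values we can predict, adjusts its size to within $O(m\delta)$. We give it to the agent who wants it most, and root the tree at her. The residue is now worth $n^{O(1)}\delta$, and \Shrink does the rest.

\paragraph{Wrapping up.} The two groups now dominate each other. The larger group leaves, and we recurse on the smaller one.

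\section{Proof of the Main Theorem}

Fix a call $\Main(N,U)$ and let $m=|N|$. If $m$ is below a sufficiently large absolute constant, we use the bounded protocol of \cite{AM}. So we may assume that $m$, and hence $n$, is large. We scale the valuations so that $V_j(U)=1$ for every $j\in N$, and we set
\[
 L=\lfloor\log_2n\rfloor+1,\qquad D=\lceil(L+1)\ln n\rceil+1,\qquad Q=(D+2)n.
\]
Every call to \Trim below has $q\le Q$. Since $T(q)/q^2$ is nondecreasing and $m\le Q$, the call and the recording of its endpoints together use at most
\begin{equation}\label{eq:call}
 T(q)+m\,T(q)/q\le 2q\,T(Q)/Q
\end{equation}
queries in expectation.

\subsection{Basic Facts}

We first check that \Trim asks for no more than the usual trimming step. Aziz \cite{Az} shows that, given $k$ agents and $k$ ordered pieces, $O(k^5\log k)$ queries suffice to give the agents suffixes of different pieces, without envy, so that at least one piece stays whole.

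\begin{lemma}\label{lem:subcore}
\Trim with waste $1$ can be solved at cost $O(q^5\log(2q))$.
\end{lemma}

\begin{proof}
Order each piece so that its core comes last. Add $q$ dummy agents who value a part of a piece by its length divided by the length of that piece. We answer their queries ourselves. Apply the routine of \cite{Az} to the $2q$ agents and $2q$ pieces. Some piece stays whole and no dummy envies its holder, so each dummy holds a whole piece. These $q$ pieces are spare for the real agents.
\end{proof}

A wasteful trim could cut its assigned pieces down to almost nothing. The next lemma uses cores to prevent this.

\begin{lemma}[\Shrink]\label{lem:shrink}
Given a nonempty recorded piece $R$ and $0<\varepsilon\le1/2$, we can find an envy-free allocation of part of $R$ among $N$ whose residue is worth at most $\varepsilon V_j(R)$ to every agent $j$. This takes $O(w\log(m/\varepsilon))$ steps. Each step makes one call to \Trim on $m$ agents and $O(wm^2\log n)$ other queries in expectation.
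\end{lemma}

\begin{proof}
Let $\nu=\sum_jV_j/V_j(R)$, so that $\nu(R)=m$. It suffices to show that one step allocates, without envy, at least a $1/(16w)$ fraction of $\nu(R')$, where $R'$ is the current residue.

Let $k=4wm$. We can draw a point of $R'$ according to $\nu$ by choosing an agent with the appropriate probability and asking her for a cut at a uniformly random value. Draw $O(k\log k)$ such points. With probability at least $1/2$, all the gaps they leave have measure at most $\nu(R')/(2k)$. Repeat until this holds. By merging consecutive gaps, we obtain $k$ disjoint \emph{chunks}, each of measure at least $\nu(R')/(2k)$.

Let the agents, one after another, each select their $2w$ favorite remaining chunks. Then $2wm$ chunks are unselected, and each agent likes each of her chunks at least as much as any unselected one. Form $2wm$ pieces by joining each selected chunk to a different unselected chunk, which serves as the core. Run \Trim on these pieces.

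At least $wm$ pieces are spare, so at least $m/2$ agents selected a chunk of a spare piece. Such an agent values her assigned part at least as much as that piece, and hence at least as much as every core. Her part therefore contains a core. The allocated measure is at least $(m/2)\,\nu(R')/(2k)=\nu(R')/(16w)$.
\end{proof}

\subsection{Measuring the Noise}

Fix an agent $r\in N$, and view $U$ as a circle parametrized by $V_r$. A \emph{random cell of size $s$} is an arc worth $s$ to $r$ that starts at a uniformly random point. Its expected value is $s$ for every agent. We use two sizes,
\[
 s_1=n^{-12}\qquad\text{and}\qquad s_2=\frac{s_1}{96wm}.
\]

For a cell of size $s$, let $X_j$ be its value to agent $j$. For $\theta\in[0,1]$, let
\[
 g_j(\theta)=V_j(\text{the prefix of the cell worth $\theta s$ to }r)-\theta X_j.
\]
Then $g_j(0)=g_j(1)=0$. If we view the cell itself as a circle, the arc from position $\theta$ to position $\theta+z$ (modulo $1$) is worth
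\begin{equation}\label{eq:arc}
 zX_j+g_j(\theta+z)-g_j(\theta)
\end{equation}
to agent $j$. Set $p=1/(1000m)$.

\begin{lemma}\label{lem:quantiles}
For each size $s$, we can use $O(m^2\log n)$ queries to find numbers $a_j,b_j,\gamma_j$ for all $j\in N$ such that the following holds with probability at least $1-n^{-10}$. For a fresh random cell and an independent uniform $\theta$, let $G_j=|g_j(\theta)|$ if $a_j\le X_j\le b_j$, and $G_j=0$ otherwise. Then
\begin{align*}
 &\Pr[X_j<a_j],\ \Pr[X_j>b_j],\ \Pr[G_j>\gamma_j]\ \le\ p,\\
 &\Pr[X_j\le a_j],\ \Pr[X_j\ge b_j],\ \Pr[G_j\ge\gamma_j]\ \ge\ p/4.
\end{align*}
In this case $a_j\le b_j$ and $a_j\le2s$.
\end{lemma}

\begin{proof}
A sample of $X_j$ or $G_j$ takes $O(1)$ queries, all to $r$ and $j$, as we do not record these points. Take $K=\Theta(p^{-1}\log n)$ samples of $X_j$. Let $a_j$ be the $\lceil pK/2\rceil$-th smallest and $b_j$ the $\lceil pK/2\rceil$-th largest. Then define $\gamma_j$ like $b_j$, from $K$ new samples of $G_j$. The displayed inequalities follow from Chernoff bounds at the relevant quantiles. They imply $a_j\le b_j$, and Markov's inequality gives $a_j\le s/(1-p)$.
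\end{proof}

Let $\lambda_j=a_j/s$ be agent $j$'s \emph{rate} at size $s$. For the reference agent, $a_r=b_r=s$ and $\gamma_r=0$. Define
\[
 \delta(s)=\begin{cases}s&\text{if }\lambda_j<1/2\text{ for some }j,\\
 \max_j\max\{b_j-a_j,\gamma_j\}&\text{otherwise,}\end{cases}
\]
and
\[
 \delta=\min\bigl\{s_2,\max\{\delta(s_1),\delta(s_2)\}\bigr\},\qquad\eta=12\delta.
\]
We say that the noise is \emph{low} if $\delta\le s_2/n^8$. In that case, at both sizes, all rates lie in $[1/2,2]$ and all the numbers $b_j-a_j$ and $\gamma_j$ are at most $\delta$.

A cell is \emph{regular} if $a_j\le X_j\le b_j$ for all $j$. A position $\theta$ in a regular cell is \emph{clean} if $|g_j(\theta)|\le\gamma_j$ for all $j$. For $\eta\le x<s$, a \emph{head of length $x$} is an arc of a cell from $\theta$ to $\theta+x/s$. Its core is the arc from $\theta+\eta/s$ to $\theta+x/s$. The head is \emph{clean} if its cell is regular and these three positions are clean. Under the conclusion of Lemma~\ref{lem:quantiles}, a head with uniform $\theta$ in a random cell is clean with probability at least $1-5mp>0.99$.

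\begin{lemma}\label{lem:heads}
Suppose the noise is low. A clean head of length $x$ is worth within $3\delta$ of $\lambda_jx$ to every agent $j$. If we run \Trim on clean heads of length $x$ from cells of one size, then every assigned part contains its core, and is worth between $\lambda_jx-3\eta$ and $\lambda_jx+\eta$ to every $j\in N$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:arc}. For the same reason, a core is worth within $3\delta$ of $\lambda_j(x-\eta)$. As $\lambda_j\eta\ge6\delta$, every agent values every head at least as much as every core. So every assigned part contains its core. Its value lies between $\lambda_j(x-\eta)-3\delta$ and $\lambda_jx+3\delta$, and $\lambda_j\le2$ gives the stated bounds.
\end{proof}

\paragraph{Cells and stock.} The later stages draw more random cells and \emph{keep} some of them. Which cells are kept depends only on the numbers found so far and on the cells themselves, so we make all these draws now. The rest of $U$ is the \emph{stock}. We \emph{abort} if $a_j>b_j$ or $a_j>2s$ for some $j$ and $s$, if we have to draw more than $n^4$ cells, if two kept cells overlap, or if the kept cells together are worth more than $1/8$ to some agent. Among $n^4$ random cells, each of the last two events has probability $O(n^{-4})$, by a union bound and Markov's inequality.

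A \emph{modest piece of size $x$ for agent $k$} is an arc of the stock that is worth $x$ to $k$ and at most $20mx$ to every agent. The modest pieces that we remove are worth less than $1/8$ in total to each agent, so the stock is always worth at least $3/4$. An arc worth $x$ to $k$, whose start is uniform with respect to $V_k$, therefore has expected value at most $4x/3$ for every agent. By Markov's inequality for the sum of these values, it is modest with probability at least $14/15$. Thus we find a modest piece with $O(m)$ expected queries.

\subsection{Separating the Agents}

We now carry out Stage 2, which we skip when $\delta=0$.

\begin{lemma}\label{lem:pools}
Suppose $\delta>0$. We can find envy-free allocations $A$ and $B$ of disjoint cake such that the differences $d_j=V_j(B_j)-V_j(A_j)$ satisfy $d_r\le0$ and $d_i\ge\delta/10$ for some agent $i$. Under the conclusion of Lemma~\ref{lem:quantiles}, this takes two calls to \Trim on $m$ agents and $O(wm^2)$ other queries in expectation.
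\end{lemma}

\begin{proof}
Let $s$ be the size with the larger $\delta(s)$, so that $\delta(s)\ge\delta$. We collect two pools of $2wm$ pieces each and run \Trim on them to obtain $A$ and $B$. Recall that an agent's value for her part lies between her smallest and largest values for a piece of the pool. One of three cases applies.

\textsc{Case 1:} $a_i<s/2$ for some $i$, so $\delta(s)=s$. The first pool consists of cells with $X_i\le a_i$. The second consists of modest pieces of size $0.6s$ for $i$ that are worth at most $s$ to $r$. A random arc worth $0.6s$ to $i$ has expected value at most $0.8s$ for $r$, so it qualifies with probability at least $1/5-1/15$. Then $d_r\le0$ and $d_i\ge s/10$.

\textsc{Case 2:} $b_i-a_i\ge\delta(s)/10$ for some $i$. The first pool consists of cells with $X_i\le a_i$, and the second of cells with $X_i\ge b_i$. Then $d_r=0$ and $d_i\ge b_i-a_i$.

\textsc{Case 3:} $\gamma_i=\delta(s)>10(b_i-a_i)$ for some $i$. Here we use only cells with $a_i\le X_i\le b_i$. A piece of the first pool is a union of three cells, so it is worth $3s$ to $r$ and at most $3b_i$ to $i$.

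For the second pool, observe that when $G_i\ge\gamma_i$, one of the two sides of the position $\theta$ is worth at least $za_i+\gamma_i$ to $i$, where $zs$ is its value to $r$. Take three such parts from three cells. Complete them to a piece worth $3s$ to $r$, using whole cells and one arc of a further cell whose two endpoints satisfy $|g_i|\le\gamma_i$. By \eqref{eq:arc}, the result is worth at least $3a_i+3\gamma_i-2\gamma_i$ to $i$. Hence $d_r=0$ and $d_i\ge\gamma_i-3(b_i-a_i)\ge0.7\,\delta(s)$.

In all cases, each search for a cell succeeds with probability at least $p/4$ per draw, and a draw needs only $O(1)$ queries to $r$ and $i$. We record only the $O(wm)$ cells that we keep.
\end{proof}

As in the protocol of Even and Paz \cite{EP}, we would like to split the agents at a threshold in the numbers $d_j$. The difficulty is that no piece at hand has a common value for all agents. We therefore prepare more possible bonuses than there are agents.

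\begin{lemma}\label{lem:separate}
Suppose $\delta>0$. We can find an envy-free allocation and a partition of $N$ into two nonempty groups such that every agent has an advantage of at least $\mu$ over every member of the other group, where $\mu=\delta\cdot n^{-O(\log n)}$. Beyond Lemma~\ref{lem:pools}, this takes $O(\log n)$ calls to \Shrink with $\varepsilon=1/2$ and $O(m^2\log n)$ other queries in expectation.
\end{lemma}

\begin{proof}
Let $h=\lceil\log_2(m+1)\rceil$, and let $x_l=\delta n^{-4l}$ for $l=1,\dots,h$. For each $l$, every agent cuts a modest piece of size $x_l$. We apply \Shrink with $\varepsilon=1/2$ to the union of these pieces, obtaining an envy-free allocation $C^l$. Write $c^l_j=V_j(C^l_j)$. In an envy-free allocation each agent has at least a $1/m$ share of the allocated cake, so
\[
 \frac{x_l}{2m}\le c^l_j\le20m^2x_l.
\]
As $n$ is large, it follows that $\sum_{l'>l}c^{l'}_j\le x_l/(4m)$ and $\sum_lc^l_j<\delta/10$.

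Set $\mu=x_h/(8m)$. For a fixed agent $j$, the sums $c_j(S)=\sum_{l\in S}c^l_j$ over different sets $S\subseteq\{1,\dots,h\}$ differ by at least $2\mu$. So at most one set $S$ satisfies $|d_j-c_j(S)|<\mu$. There are more than $m$ sets, and we choose one for which $|d_j-c_j(S)|\ge\mu$ holds for all $j$.

The agents with $d_j>c_j(S)$ form the first group and receive $B_j$. The others form the second group and receive $A_j\cup\bigcup_{l\in S}C^l_j$. Agent $i$ is in the first group and $r$ is in the second. By envy-freeness of the component allocations, agent $j$ values every bundle of the first kind at most $V_j(B_j)$, and every bundle of the second kind at most $V_j(A_j)+c_j(S)$. Her own bundle attains the larger of these two numbers, and they differ by at least $\mu$.
\end{proof}

All cake that this allocation does not use returns to the residue.

\subsection{Constructing the Tree}

For Stage 3 we assume that the noise is low. Let $\ell=s_1/2=48wms_2$. We set aside a modest piece of size $n^4\eta$ for $r$, which we call the \emph{reservoir}. It is worth at most $n^6\eta$ to every agent.

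We call the basic pieces of this stage \emph{tiles}. A \emph{version} of a tile is a piece that consists of the tile and some cake from the reservoir. Versions of the same tile may overlap, but versions of different tiles will always be disjoint.

\begin{lemma}\label{lem:tree}
We can find numbers $t_j\in[\ell/3,3\ell]$ with $t_r=\ell$, a spanning tree on $N$, and a different tile for each edge of the tree, with the following properties.
\begin{enumerate}
\item[(i)] Each endpoint $j$ of an edge has a version of its tile that is worth exactly $t_j$ to her.
\item[(ii)] Each of these versions is worth at most $t_k$ to every agent $k$.
\item[(iii)] Versions of different tiles are disjoint.
\end{enumerate}
The calls to \Trim have $O(D^2m)$ participants in total, and at most $Q$ each. Under the conclusion of Lemma~\ref{lem:quantiles}, we make $O(wD^2m^2)$ other queries in expectation.
\end{lemma}

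\begin{proof}
Keep $2wDm$ random cells of size $s_1$, each containing a clean head of length $\ell$. Run \Trim on these heads with $D$ copies of every agent. The assigned parts are the tiles. Agent $j$ receives $D$ tiles of a common value $t_j$, and she values no tile above $t_j$. Every head is worth $\ell$ to $r$. So $t_r=\ell$, and by Lemma~\ref{lem:heads} every tile is worth at least $\ell-\eta$ to $r$.

We maintain a forest on $N$, which initially has no edges. A tile that we still use is either on an edge, with one version for each endpoint, or is a \emph{reserve} of one agent, with one version for her. Initially all tiles are reserves, and each is its own version. Each version is worth exactly $t_j$ to the agent $j$ it belongs to, and (ii) and (iii) hold for all versions. The tiles of a tree are those on its edges together with the reserves of its members. The numbers $t_j$ may increase, but $t_r$ never changes.

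\paragraph{Raising a tree.} Let $C$ be a tree that does not contain $r$ and in which every agent has a version. We show how to find an agent $k\notin C$ and a version for her of one of the tiles of $C$, worth exactly $t_k$ to her, while preserving the invariants.

Let $q\le(D+2)|C|$ be the number of versions belonging to $C$. For each $k\notin C$, let $\sigma_k\ge0$ be the minimum of $t_k-V_k(P)$ over these versions $P$. If some $\sigma_k$ is zero, a version attaining it serves for $k$, and we are done.

Otherwise, $r$ cuts $2wq$ pieces worth $\sigma_r$ to her from the unused part of the reservoir. On each piece, every agent $k\notin C$ who values it at least $\sigma_k$ marks the prefix worth $\sigma_k$ to her, and we cut at the earliest mark. Each resulting piece is worth at most $\sigma_k$ to every $k\notin C$, with equality for at least one of them. Run \Trim on these pieces, with one copy of an agent of $C$ for each of her versions. Add each assigned part to the corresponding version, and increase $t_j$, for $j\in C$, by her value for her assigned parts, which is the same for all her copies. The invariants hold for agents in $C$ by (T1), and for the others by the choice of $\sigma_k$.

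Now take a spare piece $Y$, and an agent $k\notin C$ with $V_k(Y)=\sigma_k$. Let $P$ be a version that attained $\sigma_k$, as it was before the addition. Then $P\cup Y$ is a version of the same tile that is worth exactly $t_k$ to $k$. Every other agent outside $C$ values it at most her own number. So does every agent in $C$, by (T3). This is the version we wanted.

\paragraph{Dissolving a tree.} Let $C$ be a tree that does not contain $r$ and in which every agent has a reserve. Raise $C$, obtaining an agent $k$ and a tile. There are two cases.
\begin{itemize}
\item The tile is a reserve of an agent $j$. We put it on a new edge $jk$. All of $C$ joins the tree of $k$, and we stop.
\item The tile lies on an edge of $C$. Deleting that edge splits $C$ into two parts. Let $j$ be the endpoint in the \emph{larger} part, breaking ties arbitrarily. We put the tile on a new edge $jk$ and discard the version of the other endpoint. The larger part joins the tree of $k$, and we repeat the procedure with the smaller part in place of $C$.
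\end{itemize}
The size of $C$ at least halves at each repetition, and a tree with one agent has only reserves. So we stop after at most $L$ raises. Exactly one reserve is used, at the last step, and the number of trees drops by one. At most $L$ other trees receive agents. The calls to \Trim have at most $2(D+2)|C|$ participants in total.

\paragraph{Connecting the forest.} We work in passes. In a pass, we go through the trees that do not contain $r$, and dissolve each one unless it has already received agents in this pass. If there are $c$ such trees at the start, at least $c/(L+1)$ of them are dissolved. Hence only the tree of $r$ is left after at most $D$ passes. An agent takes part in at most one dissolution per pass, so her $D$ reserves suffice. The calls to \Trim have at most $2D(D+2)m$ participants in total. A raise makes $O(wqm)$ other queries, and finding the initial heads takes $O(wDm^2)$ in expectation.

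It remains to check that the reservoir is large enough. Every version contains a tile and $t_r=\ell$, so $\sigma_r\le\eta$ in every raise. Thus all raises together use cake worth at most $2w\cdot2D(D+2)m\cdot\eta\le n^4\eta$ to $r$. Finally, $t_j$ is agent $j$'s value for a tile together with part of the reservoir. By Lemma~\ref{lem:heads}, with the rates at size $s_1$, it lies between $\lambda_j\ell-3\eta$ and $\lambda_j\ell+\eta+n^6\eta$. As the noise is low, this is inside $[\ell/3,3\ell]$.
\end{proof}

\subsection{Allocating the Leftovers}

The tree can serve all agents but one. We now turn the rest of the cake into a piece for the remaining agent.

\begin{lemma}\label{lem:finish}
Suppose the noise is low. We can allocate the cake left by Stage 2 without envy, so that the residue is worth at most $2n^6\eta$ to every agent. Beyond Lemma~\ref{lem:tree}, this takes one call to \Shrink with $\varepsilon=s_2/2$, one call to \Trim on $m$ agents, and $O(wm^2\log n)$ other queries in expectation. The procedure may abort, but under the conclusion of Lemma~\ref{lem:quantiles} it does so with probability $o(1)$.
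\end{lemma}

\begin{proof}
In this proof, rates refer to size $s_2$. We keep a list of $49wm$ regular random cells of that size. Define the \emph{surplus} of a piece $P$ as
\[
 \max_{j\in N}\frac{V_j(P)-t_j}{\lambda_j}.
\]
Take cells from the list, in order, until their union has surplus at least $ms_2/4$. The list is long enough, because $t_r=48wms_2$ and $\lambda_r=1$. Each cell is worth at most $3s_2$ to every agent and each $t_j$ is at least $\ell/3$, so we take at least $5wm$ cells. Each cell raises the surplus by at most $2s_2$.

Apply \Shrink with $\varepsilon=s_2/2$ to all the unallocated cake other than these cells, the reservoir, and the $m-1$ tiles of the tree. Let $Z_0$ be the union of the cells we took and the residue of \Shrink. Its surplus $\sigma$ satisfies
\[
 ms_2/4\le\sigma\le ms_2/4+3s_2.
\]
Set $y=\sigma/m-2\eta$, so that $s_2/5\le y\le s_2/2$.

We next look for $2wm$ clean heads of length $y$ and one clean head $H$ of length $16m\eta$, in different cells among the first $5wm$. The length $y$ may depend on these cells, so we argue with a property that does not involve it. Call a regular cell \emph{good} if at least $9/10$ of its positions are clean. A uniform position in a random regular cell is unclean with probability at most $mp/(1-2mp)<0.002$. Hence a random regular cell is good with probability at least $0.98$, and with probability $1-o(1)$ more than $2wm$ of the first $5wm$ cells are good. In a good cell, a head of \emph{any} given length with a uniform start is clean with probability at least $0.7$. We try $O(\log n)$ starts in each cell, and abort if we find too few heads.

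Run \Trim on the heads of length $y$ and allocate its output. Let $Z$ be what remains of $Z_0$. By Lemma~\ref{lem:heads}, every agent $j$ values each of the $m$ assigned parts between $\lambda_jy-3\eta$ and $\lambda_j(y+2\eta)$. Therefore an agent $j$ who attains the surplus of $Z_0$ has
\[
 V_j(Z)-t_j\ge\lambda_j\sigma-m\lambda_j(y+2\eta)=0,
\]
while every agent $j$ has
\[
 V_j(Z)-t_j\le\lambda_j\sigma-m(\lambda_jy-3\eta)=m(2\lambda_j+3)\eta\le7m\eta.
\]

Order $Z$ so that $H$ comes first. By Lemma~\ref{lem:heads}, $H$ is worth between $7m\eta$ and $33m\eta$ to every agent. Each agent $j$ with $V_j(Z)\ge t_j$ marks the prefix of $Z$ worth $V_j(Z)-t_j$ to her. There is at least one mark, and all marks lie in $H$. Cut at the last mark, made by an agent $a$, and give her the suffix. It is worth $t_a$ to her and at most $t_j$ to every agent $j$.

Root the tree at $a$, and give every other agent her version of the tile on the edge to her parent. By Lemma~\ref{lem:tree}, these pieces are disjoint. Every agent $j$ has now received a piece worth exactly $t_j$ in this last step, and values no piece of this step above $t_j$. So this step is envy-free, as are the allocations from \Shrink and \Trim. All $m-1$ tiles are allocated, and the residue lies in the union of $H$ and the reservoir.
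\end{proof}

\subsection{Recursion and Query Complexity}

An \emph{attempt} consists of Stage 1, then Stage 2 if $\delta>0$, and then Stage 3 if the noise is low. If $\delta=0$, then $\eta=0$, and Lemma~\ref{lem:finish} together with hungriness shows that the residue is empty. If $\delta>0$, we end by applying \Shrink to the residue until every agent values it at most $\mu$.

\begin{proposition}\label{prop:attempt}
An attempt aborts with probability at most $1/2$. If it does not abort, it returns an envy-free allocation that either is complete or has a nonempty group $E$ with $|E|\le m/2$ whose members are dominated by all other agents. Its expected number of queries is $O(w\,T(Q)\log^2n+w^2n^2\log^4n)$.
\end{proposition}

\begin{proof}
The value guarantees in Lemmas~\ref{lem:heads}--\ref{lem:finish} use only properties of the kept pieces that we check by queries, together with the abort tests. They therefore hold whenever the attempt does not abort. The allocation is a union of envy-free allocations of disjoint cake, so it is envy-free. When $\delta>0$ it retains the advantages of Lemma~\ref{lem:separate}, and its residue is worth at most $\mu$ to everyone. We take $E$ to be the smaller of the two groups.

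Under the conclusion of Lemma~\ref{lem:quantiles}, the expected number of cells drawn is $O(m^2\log n+wm^2+wDm)=O(n^3)$. So the limit of $n^4$ cells is exceeded with probability $o(1)$. We have already seen that the other causes of abortion have probability $o(1)$. If the conclusion of Lemma~\ref{lem:quantiles} fails, the draws use $O(n^5)$ queries, which contributes $o(1)$ to the expectation.

We next bound the last call to \Shrink. If the noise is low, the residue before this call is worth at most $24n^6\delta$. Otherwise it is worth at most $1$, and $\delta>s_2/n^8\ge n^{-23}$. In both cases $\varepsilon=n^{-O(\log n)}$ suffices. Thus all calls to \Shrink together take $O(w\log^2n)$ steps. By Lemma~\ref{lem:shrink} and \eqref{eq:call}, they use
\[
 O\bigl(w\,T(Q)\log^2n+w^2n^2\log^3n\bigr)
\]
queries in expectation. By Lemma~\ref{lem:tree} and \eqref{eq:call}, the tree uses $O(D\,T(Q)+wD^2n^2)$, where $D=O(\log^2n)$. The remaining steps are cheaper.
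\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The call $\Main(N,U)$ repeats attempts, with fresh randomness, until one does not abort. If the resulting allocation is not complete, it adds $\Main(E,R)$, where $R$ is the residue. By induction and the domination principle of Section~\ref{sec:prelim}, the result is complete and envy-free. The recursion has depth at most $\log_2n$, and each level makes at most two attempts in expectation. Proposition~\ref{prop:attempt} gives the stated bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The first claim follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:subcore}. For the second, let $w=n^{o(1)}$ be the largest waste of the given routine over all $q\le Q$. The routine also solves \Trim with waste $w$, after the following padding. If its own waste on $q$ agents is $w'\le w$, add copies of a dummy agent until there are $q'$ agents, where $q'$ is the least number with $w'(q')\,q'\ge wq$ and $w'(q')$ denotes the routine's waste on $q'$ agents. This step is needed only to fix a common value of $w$, and it can be avoided altogether: the proofs above use $w$ only through the number of pieces handed to each call. So we simply hand each call on $q$ agents the $2w'(q)\,q$ pieces it asks for. In Lemma~\ref{lem:shrink} we use $w'(m)$ in place of $w$, and everywhere else we need only one spare piece and an upper bound $w$ on the waste. The bound of Theorem~\ref{thm:main} is then $n^{c+o(1)}$.
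\end{proof}

\section{Discussion and Concluding Remarks}

Ye and Bai showed that a complete envy-free allocation costs at most a polynomial factor more than one trimming step. We have reduced this factor to a polylogarithmic one, and the queries made outside trimming to $\Ot(w^2n^2)$. For small waste, the lower bound of \cite{Pr,FH} shows that the latter term is optimal up to logarithms.

The reduction asks little of the trimming routine. It needs no extremal solution and no chain of ties. It can tolerate a routine that discards all but an $n^{-o(1)}$ fraction of its pieces, and, apart from the cores, one that cuts the pieces in any way it likes. A subcubic routine of this kind would give a subcubic protocol, and a nearly quadratic one would determine the randomized query complexity up to a factor $n^{o(1)}$. In the other direction, a superquadratic polynomial lower bound for complete envy-freeness would imply one for \Trim, a problem in which cake may be thrown away.

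Two limitations remain. First, we assume hungry agents. We use this to make cuts unique and to conclude that a sufficiently valuable part contains its core, and we have not extended the proof to valuations that vanish on intervals. Second, the protocol relies on randomness to ensure that fresh cuts behave like the sampled ones. It would be interesting to know how much of the polylogarithmic overhead a deterministic reduction can retain. The main open question, however, is the one this paper isolates: how many queries does it take to find an exactly envy-free trim when there are plenty of pieces to spare?

\begin{thebibliography}{99}
\bibitem{Az} H.~Aziz. A deterministic polynomial-query protocol for envy-free cake cutting. arXiv:2611.30002, 2026.
\bibitem{AM} H.~Aziz and S.~Mackenzie. A discrete and bounded envy-free cake cutting protocol for any number of agents. In \emph{FOCS}, 2016.
\bibitem{BT} S.~J.~Brams and A.~D.~Taylor. An envy-free cake division protocol. \emph{American Mathematical Monthly}, 102(1):9--18, 1995.
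\bibitem{EP} S.~Even and A.~Paz. A note on cake cutting. \emph{Discrete Applied Mathematics}, 7(3):285--296, 1984.
\bibitem{FH} A.~Farhadi and M.~Hajiaghayi. The query complexity of envy-free division: cake, chores, and mixed resources. arXiv:2611.11424, 2026.
\bibitem{MS} S.~Mackenzie and M.~Suzuki. Exact envy-free cake cutting with polynomial expected queries. arXiv:2610.28535, 2026.
\bibitem{MeS} F.~Meunier and F.~E.~Su. Multilabeled versions of Sperner's and Fan's lemmas and applications. \emph{SIAM Journal on Applied Algebra and Geometry}, 3(3):391--411, 2019.
\bibitem{Pr} A.~D.~Procaccia. Thou shalt covet thy neighbor's cake. In \emph{IJCAI}, 2009.
\bibitem{Ps} A.~Psomas. Cutting a cake for human consumption: an elementary $n$-agent cake cutting protocol. arXiv:2610.30370, 2026.
\bibitem{RW} J.~Robertson and W.~Webb. \emph{Cake-Cutting Algorithms: Be Fair If You Can}. A~K~Peters, 1998.
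\bibitem{YB} Q.~Ye and Y.~Bai. Cutting down the tower: single-exponential envy-free cake cutting. arXiv:2609.05191, 2026.
\end{thebibliography}

\end{document}
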